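\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\yy}{{\bf y}}
\newcommand{\pp}{{\bf p}}
\newcommand{\sv}{{\bf s}}
\newcommand{\bb}{{\bf b}}
\newcommand{\hh}{{\bf h}}
\newcommand{\vv}{{\bf v}}
\newcommand{\HH}{{\bf H}}
\newcommand{\mm}{{\bf m}}
\newcommand{\yh}{\hat{\bf y}}
\newcommand{\vphi}{\vec{\phi}}
\newcommand{\vmu}{\boldsymbol{\mu}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf DEFECTS IN THE ORDERING O(n) MODEL -\\ EXACT CORRECTIONS TO POROD'S LAW}\\[0.8cm]
{\bf ABSTRACT}
\end{center}
We calculate the first correction to the generalized Porod tail of the $O(n)$
model for all $n\le d$, in the limit of sharp, symmetric defect cores, and the
corresponding correction for the square of the order parameter when $n\ge3$.
The Porod correction is a local quadratic function of the curvature, twist and
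distortion of the defects. It is non-negative for $d\le3$, as simulations
indicate, whereas the Bray-Puri-Toyoki theory makes it negative for every
vector system. In the point vortex limit of the $d=2$ $O(2)$ model,
annihilations produce terms in $k^{-6}\ln k$ and $k^{-6}$. Both amplitudes are
fixed, with no free parameter, by the time dependence of the leading
short-distance behaviour.

\section{Introduction}

A system cooled suddenly into an ordered phase is left with a population of
topological defects, and it orders by eliminating them~\cite{Review}. In the
$O(n)$ model in $d\ge n$ dimensions the defects have dimension $d-n$. They
control the correlation functions at distances between the core size $a$ and
the defect spacing $L(t)$, and this is one of the few regimes in which exact
results can be obtained for physical values of $d$ and $n$.

The functions of interest are
\begin{align}
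C_2(\rr,t)&=\langle\vphi(\xx,t)\cdot\vphi(\xx+\rr,t)\rangle,\\
C_4^N(\rr,t)&=\langle(1-\vphi^2(\xx,t))(1-\vphi^2(\xx+\rr,t))\rangle,
\end{align}
their Fourier transforms $S_2$ and $S_4$, and the normalized function
$C_4=C_4^N/\langle1-\vphi^2\rangle^2$. The structure factor has a power law
tail~\cite{BPT}, whose amplitude was found by Bray and Humayun~\cite{BH}:
\begin{equation}
S_2\to\frac{A\rho}{k^{d+n}},\qquad
A=\frac{(4\pi)^{(d+n)/2}}{\pi}\,
\frac{\Gamma^2((n+1)/2)\,\Gamma(d/2)}{\Gamma(n/2)},
\label{porod}
\end{equation}
where $\rho$ is the defect density. Blundell and Bray~\cite{BB} obtained the
leading singularity of $C_4^N$ and tested both results numerically. They
noticed that their vector systems all approach the asymptote (\ref{porod}) from
above, and remarked that a calculation of this effect was available only for
scalar fields. They also suggested that dynamic scaling fails for $d=n=2$.
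Later simulations by Rojas and Rutenberg~\cite{RR} favour scaling, with
$L\sim(t/\ln t)^{1/2}$.

The scalar correction is due to Kirste and Porod and to Tomita~\cite{KP}.
Related curvature expansions are known for bodies and for distributions
supported on submanifolds~\cite{OS}. A vector order parameter is harder to
treat, because it varies throughout the space around a defect and is distorted
there by the motion of the defect and by its neighbours. Zapotocky and
Goldbart~\cite{ZG} rederived (\ref{porod}) in Fourier space, extended it to
nematics, and discussed corrections in general terms. We know of no calculation
of the coefficient of the first correction for $n\ge2$.

The idea we use is that the condition $|\vphi|=1$ fixes the only part of the
second-order distortion that enters the spectrum at this order. In
section~\ref{exact} this leads to the general results (\ref{T2}) and
(\ref{T4}), which do not depend on the dynamics. In section~\ref{dyn} we apply
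them to nonconserved dynamics. There we derive the closed relation (\ref{xy})
for the 2d XY model and compare with the gaussian theory.

\section{Exact results}
\label{exact}

We take $a\to0$ first, so that $\vphi$ becomes a unit vector $\mm$ away from
the defect set $\Sigma$. Consider one configuration, with $\Sigma$ a smooth
closed manifold of dimension $d-n$. Outside any tube around $\Sigma$, we take
all derivatives of $\mm$ to be bounded and square integrable. Inside the tube
we write $\xx={\bf X}(\sigma)+\sum_ay_a{\bf e}_a(\sigma)$, where $\sigma$
labels points of $\Sigma$ and the ${\bf e}_a$ are orthonormal normals. Our
assumption about the core is that the normals can be chosen so that
\begin{equation}
\mm=\yh+y\,\mm_1(\sigma,\yh)+O(y^{1+\delta}),\qquad y=|\yy|,
\label{core}
\end{equation}
with $\mm_1$ smooth and $0<\delta<1$. Remainders are understood to be
differentiable: a $\yy$ derivative lowers the power of $y$ by one, and a
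$\sigma$ derivative leaves it unchanged. The first term in (\ref{core}) is the
symmetric core assumed in~\cite{BH,BB}.

Let an overbar denote the average over directions in the normal space, and let
$\bb_\perp=\bb-(\bb\cdot\yh)\yh$. Since $\mm_1\cdot\yh=0$, we can write
\begin{equation}
\mm_1=\bb_\perp+\vmu,\qquad \overline{\vmu}=0,\qquad\vmu\cdot\yh=0,
\label{bdef}
\end{equation}
which defines the normal vector $\bb(\sigma)$. For $n=1$ we set $\bb=\vmu=0$.

Let $I(k)$ be the squared modulus of the Fourier transform of a field $\Psi$,
averaged over the direction of ${\bf k}$. For a single configuration it
contains oscillating terms, which we remove by averaging over a band of
wavenumbers:
\begin{equation}
F(\lambda)=\int\frac{d^dk}{(2\pi)^d}\,f(k^2/\lambda^2)\,I(k)
=\int d^dx\,\Psi\cdot f(-\nabla^2/\lambda^2)\Psi .
\end{equation}
Here the filter $f$ is smooth, with compact support in $(0,\infty)$. We write
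$I\simeq I_0+O(k^{-\nu})$ when
$\int f(k^2/\lambda^2)(I-I_0)\,dk/k=O(\lambda^{-\nu})$ for every such $f$, and
similarly for $o(k^{-\nu})$. Our derivations concern $I$. The structure factor
is the mean of $I$ per unit volume, and in passing to it we assume, as in the
leading-order theory, that the expansion may be averaged term by term.

We first need the Laplacian in the tube. Let $K_a$ be the second fundamental
forms of $\Sigma$, $H_a={\rm tr}K_a$ the components of the mean curvature
vector, $|K|^2=\sum_a{\rm tr}K_a^2$, and $R=H^2-|K|^2$ the scalar curvature.
The twist of the field along the defect is
$\omega_{iab}=\partial_i{\bf e}_a\cdot{\bf e}_b$, and $|\omega|^2$ is the sum of
the squares of its orthonormal components. The volume element is
$J\,d\sigma\,d^ny$, with
\begin{equation}
\ln J=\ln\det(1-y_aK_a)=-\HH\cdot\yy-\tfrac12{\rm tr}(y_aK_a)^2+O(y^3).
\label{J}
\end{equation}
The derivatives orthogonal to the normal spaces are
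$D_i=\partial_i-\omega_{iab}\,y_a\partial/\partial y_b$, and they commute with
$\nabla_y^2$. Acting on $u=J^{1/2}\Psi$, the operator $-\nabla^2$ becomes
$-\nabla_y^2+Q$, where $Q$ is of second order in the $D_i$ with smooth
coefficients. Evaluating these coefficients at $\yy=0$ gives
\begin{equation}
Q_0=-D^iD_i+U,\qquad
U=\nabla_y^2J^{1/2}\big|_{\yy=0}=\tfrac14H^2-\tfrac12|K|^2=\tfrac12R-\tfrac14H^2,
\end{equation}
where $D^iD_i$ is the covariant Laplacian on $\Sigma$. The potential $U$ is
familiar from the quantum mechanics of constrained particles~\cite{daCosta}.

Suppose now that $\Psi=O(y^\alpha)$ in the tube, with $\alpha>-n$, and that it
is regular outside as above. Smooth parts of $\Psi$ contribute less than any
power of $1/\lambda$ to $F$, so we may cut $\Psi$ off smoothly inside the tube.
Let $\tilde u(\sigma,\pp)$ be the Fourier transform of $u$ in $\yy$. Splitting
the integral into smooth shells $y\sim2^{-j}$ gives
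$\tilde u=O(p^{-n-\alpha})$, with each $\pp$ derivative supplying a further
factor $1/p$.

Fix a small $\eta>0$. Divide $u$ smoothly into a part with
$p<2\lambda^{1-\eta}$, a part with $p>\lambda^{1+\eta}/2$, and a part $u_*$
with $\lambda^{1-\eta}<p<\lambda^{1+\eta}$. For every $\nu>0$, the first has
Sobolev $H^\nu$ norm $O(\lambda^{(1-\eta)\nu+C})$ and the second has $H^{-\nu}$
norm $O(\lambda^{-(1+\eta)\nu+C})$. Here and below $C$ denotes a constant
independent of $\nu$ and $\eta$. The filter maps these spaces to $L^2$ with
norms $O(\lambda^{-\nu})$ and $O(\lambda^\nu)$, so both parts are negligible.

For the remaining part, write $f(x)=\int d\zeta\,\tilde f(\zeta)e^{i\zeta x}$
and consider
\begin{equation}
u_\zeta=(1+i\zeta Q_0/\lambda^2)\,e^{-i\zeta\nabla_y^2/\lambda^2}u_* .
\end{equation}
This satisfies
\begin{equation}
\left[\partial_\zeta-\frac{i}{\lambda^2}(-\nabla_y^2+Q)\right]u_\zeta
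=-\frac{i}{\lambda^2}(Q-Q_0)u_\zeta
+\frac{\zeta}{\lambda^4}\,Q_0^2\,e^{-i\zeta\nabla_y^2/\lambda^2}u_* .
\label{resid}
\end{equation}
The $L^2$ norm of $u_*$ is $O(\lambda^{-\alpha-n/2+C\eta})$, and the $D_i$ do
not change this bound. A factor of $\yy$ acts as $i\partial/\partial\pp$, and
so multiplies the bound for $u_\zeta$ by $(1+|\zeta|)\lambda^{\eta-1}$. Using
many such factors shows that $u_\zeta$ is negligible near the edge of the tube,
where it may be cut off. Every term of $Q-Q_0$ contains one such factor. The
right side of (\ref{resid}) therefore has norm
$O(\lambda^{-\alpha-n/2-3+C\eta})$, times a polynomial in $|\zeta|$. The exact
evolution in $\zeta$ is unitary, so it differs from $u_\zeta$ by an error of
the same form. Integrating against the rapidly decreasing $\tilde f$ and taking
the scalar product with $u_*$ gives
\begin{equation}
\begin{split}
F={}&\int_\Sigma d\sigma\int\frac{d^np}{(2\pi)^n}
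\left[f\Big(\frac{p^2}{\lambda^2}\Big)|\tilde u|^2
+\frac1{\lambda^2}f'\Big(\frac{p^2}{\lambda^2}\Big)
\left(|D\tilde u|^2+U|\tilde u|^2\right)\right]\\
&+O(\lambda^{-n-2\alpha-3+C\eta}).
\end{split}
\end{equation}

In both of our applications we will find
\begin{equation}
\overline{|\tilde u|^2}=\frac{B^2}{p^{2n+2\alpha}}
\left[1+\frac{T_\perp}{p^2}+O(p^{-2-\delta})\right],\qquad
\overline{|D\tilde u|^2}=\frac{B^2}{p^{2n+2\alpha}}\left[w+O(p^{-1})\right],
\end{equation}
with $B$ constant. We integrate the $f'$ term by parts and choose
$C\eta<1-\delta$. With $\Omega_n$ the area of the unit sphere in $n$
dimensions, the result is
\begin{gather}
I(k)\simeq(2\pi)^{d-n}\frac{\Omega_n}{\Omega_d}\,\frac{B^2}{k^{d+n+2\alpha}}
\int_\Sigma d\sigma\left[1+\frac{T}{k^2}+O(k^{-2-\delta})\right],
\label{master}\\
T=T_\perp+\tfrac12(n+2\alpha+2)(w+U).
\label{masterT}
\end{gather}
The transverse transforms follow from the standard formula~\cite{SW} for a
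spherical harmonic $Y_l$ of degree $l$, valid for $p\ne0$:
\begin{equation}
\begin{gathered}
\int d^ny\,e^{-i\pp\cdot\yy}\,y^\alpha Y_l(\yh)
=(-i)^l\,2^n\pi^{n/2}\,c(\alpha,l)\,\frac{Y_l(\hat\pp)}{p^{n+\alpha}},\\
c(\alpha,l)=2^\alpha\,\frac{\Gamma((n+\alpha+l)/2)}{\Gamma((l-\alpha)/2)} .
\end{gathered}
\label{bochner}
\end{equation}

We treat the order parameter first, so that $\Psi=\mm$ and $\alpha=0$. Put
$P(\sigma,y)=\overline{\yh\cdot u}$. The Fourier transform acts only on the
radial factor of each harmonic, so the transforms of $P\yh$ and $u-P\yh$ are
orthogonal on every sphere of constant $p$. Consequently only $P$ is needed to
second order. It is fixed by the unit length of $\mm$, which gives
\begin{equation}
\yh\cdot\mm=1-\tfrac12|\mm-\yh|^2=1-\tfrac12y^2m_1^2+O(y^{2+\delta}).
\label{unit}
\end{equation}
Combining this with (\ref{J}),
\begin{align}
P&=1+\tfrac12y^2\left(U/n-\overline{m_1^2}\right)+O(y^{2+\delta}),\\
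u-P\yh&=y\left[\bb-(\hh\cdot\yh)\yh+\vmu\right]+O(y^{1+\delta}),
\qquad\hh=\bb+\tfrac12\HH .
\end{align}
From (\ref{bochner}) we have $B=2^n\pi^{n/2}c(0,1)$ and $c(2,1)=-(n+1)c(0,1)$.
The ratios $g_l=c(1,l)/c(0,1)$ begin with $g_0=-1$, $g_1=0$ and $g_2=n+1$.

The field $\bb-(\hh\cdot\yh)\yh$ consists of an $l=0$ part $\bb-\hh/n$ and an
$l=2$ part with mean square $(n-1)h^2/n^2$. By (\ref{bdef}), $\vmu$ is
orthogonal to both, and $\overline{m_1^2}=(n-1)b^2/n+\overline{\mu^2}$. Writing
$\vmu_l$ for the part of $\vmu$ of degree $l$, we obtain
\begin{gather}
T_\perp=\Big|\bb-\frac{\hh}{n}\Big|^2+\frac{(n+1)^2(n-1)}{n^2}h^2
+\frac{n^2-1}{n}b^2-\frac{n+1}{n}U+M,\label{Tperp}\\
M=\sum_l(g_l^2+n+1)\,\overline{\mu_l^2}\ \ge\ 0 .
\end{gather}
The first three terms in (\ref{Tperp}) sum to
$(n-1)(n+2)|4\bb+\HH|^2/8n+(n+1)H^2/8$. At leading order $\tilde u$ is
proportional to $\hat\pp$, which $D_i$ merely rotates, so $w=|\omega|^2/n$.
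Equations (\ref{master}) and (\ref{masterT}) now give our main result. For all
$n\le d$, the spectrum of the order parameter is
\begin{equation}
I_2(k)\simeq\frac{A}{k^{d+n}}\int_\Sigma d\sigma
\left[1+\frac{T_2}{k^2}+O(k^{-2-\delta})\right],
\label{I2}
\end{equation}
with $A$ as in (\ref{porod}) and
\begin{equation}
T_2=\frac{n+2}{8n}\Big[H^2+(n-1)|4\bb+\HH|^2+4|\omega|^2\Big]
+\frac{n^2-2}{4n}\,R+M .
\label{T2}
\end{equation}

Three special cases provide checks. For $n=1$ we find $T_2=H^2/8+|K|^2/4$,
which is the Kirste-Porod term~\cite{KP}. Multiplying a planar vortex by a
phase of constant gradient $b$ shifts its $k^{-4}$ spectrum in ${\bf k}$, and
the angular average then gives $T_2=4b^2$. A straight string whose phase
advances at a rate $\theta'$ along its length has
$I_2\propto k^{-1}(k^2-\theta'^2)^{-2}$, so that $T_2=2\theta'^2=|\omega|^2$.

For points and lines $R=0$, and every other term in (\ref{T2}) is non-negative.
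Together with the scalar case, this shows that \emph{$T_2\ge0$ at every point
of every defect when $d\le3$, whatever the distortion $\mm_1$}.

We turn to the square of the field, for $n\ge3$. To leading order in the core
size, $1-\vphi^2=a^2\psi$ with $\psi=|\nabla\mm|^2/(n-1)$, which has
$\alpha=-2$. We take $\vmu=0$, the case needed below. If $\nabla_S$ is the
gradient on the unit sphere, then
\begin{equation}
|\nabla\mm|^2=y^{-2}|\nabla_S\mm|^2+|\partial_y\mm|^2+|D\yh|^2+O(y).
\end{equation}
The term linear in $\mm-\yh$ is $2y^{-2}\nabla_S\yh\cdot\nabla_S(\mm-\yh)$. Its
angular mean is $2(n-1)y^{-2}(\overline{\yh\cdot\mm}-1)$, which is again fixed
by (\ref{unit}). It follows that
\begin{equation}
\overline u=y^{-2}+u_2(\sigma)+O(y^\delta),\qquad
u-\overline u=-\frac{(4\bb+\HH)\cdot\yh}{2y}+O(y^{\delta-1}).
\end{equation}
The term $u_2$ is smooth and does not contribute. Since
$c(-1,1)=(n-2)c(-2,0)$ and $w=0$, the spectrum $I_4$ of $1-\vphi^2$ is given by
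(\ref{master}) with $B=2^{n-2}\pi^{n/2}\Gamma(n/2-1)\,a^2$ and
\begin{equation}
T_4=\frac{(n-2)^2}{4n}\,|4\bb+\HH|^2+\frac{n-2}{8}\,(2R-H^2).
\label{T4}
\end{equation}
The leading term is that of reference~\cite{BB}.

To summarize, both tails have a correction of relative order $k^{-2}$ and none
of relative order $k^{-1}$. The transform of $r^{\nu+2}$ is
$-(\nu+2)(\nu+d)/k^2$ times that of $r^\nu$. In real space, therefore, the
known singular terms of $C_2$ and $C_4^N$ acquire the respective factors
\begin{equation}
1-\frac{\langle T_2\rangle r^2}{(n+2)(d+n)},\qquad
1-\frac{\langle T_4\rangle r^2}{(n-2)(d+n-4)},
\label{real}
\end{equation}
where the averages are taken over the defects.

\section{Dynamical results}
\label{dyn}

We now specialize to the nonconserved dynamics
$\partial_t\vphi=\nabla^2\vphi-\partial V/\partial\vphi$.

\subsection{Strings and monopoles}

Outside the cores, $\partial_t\mm$ equals the part of $\nabla^2\mm$ orthogonal
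to $\mm$. Suppose that (\ref{core}) holds smoothly in time around a defect with
normal velocity $\vv$. Then $\partial_t\mm=-\vv_\perp/y+O(1)$, while
$\nabla^2\mm=\nabla_y^2\mm-\HH_\perp/y+O(1)$. Equating the terms of order $1/y$
gives
\begin{equation}
{\cal L}\mm_1\equiv(\nabla_S^2\mm_1)_\perp+2(n-1)\mm_1=(\HH-\vv)_\perp .
\label{lin}
\end{equation}
On tangential harmonics of order $j$, the operator ${\cal L}$ has eigenvalues
$1-j^2$ for $n=2$ and $4-j(j+1)$ for $n=3$. The fields $\bb_\perp$ have $j=1$.

For $n=2$, equation (\ref{lin}) forces $\vv=\HH$ and $\vmu=0$. It leaves $\bb$
free, with $b$ equal to the magnitude of the regular transverse phase gradient
at the core. For strings of curvature $\kappa$ in $d=3$ we obtain
\begin{equation}
I_2\simeq\frac{4\pi^3}{k^5}\int_\Sigma d\sigma
\left[1+\frac{\kappa^2+|4\bb+\HH|^2+8\theta'^2}{4k^2}+O(k^{-2-\delta})\right].
\end{equation}
Between reconnections the total length of string decreases at the rate
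$\int\kappa^2d\sigma$. Hence
\begin{equation}
\langle T_2\rangle\ \ge\ -\frac14\,\frac{d\ln\rho}{dt}.
\label{bound}
\end{equation}
If reconnections themselves remove no length and $\rho\propto1/t$, the right
side is $1/4t$.

For $n=3$ the operator ${\cal L}$ is invertible, so $\vmu=0$ and
$\bb=(\HH-\vv)/2$. A static distortion of order $j$ varies as $y^\nu$ with
$\nu(\nu+1)=j(j+1)-2$. The smallest positive exponent is
$(\sqrt{17}-1)/2\approx1.56$, which is why we allowed a non-integer power in
(\ref{core}). For monopoles with velocities $\vv_j$ in $d=3$, the two spectra
are, to this order,
\begin{equation}
I_2\simeq\frac{64\pi^2}{k^6}\sum_j\left(1+\frac{5v_j^2}{3k^2}\right),\qquad
I_4\simeq\frac{4\pi^4a^4}{k^2}\sum_j\left(1+\frac{v_j^2}{3k^2}\right).
\label{mono}
\end{equation}
An equal-time spectrum thus measures the mean square defect velocity, and the
two relative corrections are in the ratio $5:1$.

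The ensemble average needs care for point defects. Annihilating pairs are
expected to give the speed distribution a $v^{-3}$ tail~\cite{vel}, so that
$\langle v^2\rangle$ diverges logarithmically. We now treat these pairs exactly
for $d=n=2$.

\subsection{The 2d XY model}

\subsubsection{Vortex motion and collisions}

Let $\Lambda=\ln(L/a)\to\infty$ and $d\tau=dt/\Lambda$. In this limit a neutral
set of $N$ vortices with charges $q_j=\pm1$ obeys the point vortex
equations~\cite{PV}
\begin{equation}
\pi\frac{d\xx_j}{d\tau}=-\nabla_jW,\qquad
W=-2\pi\sum_{i<j}q_iq_j\ln|\xx_i-\xx_j| .
\label{pv}
\end{equation}
In complex notation the field is $m=\prod_j[(z-z_j)/|z-z_j|]^{q_j}$, up to a
uniform phase. We take these equations, with colliding pairs removed, as our
model. Equation (\ref{core}) now holds automatically, with $\vmu=0$ and
$b_j=\frac12|d\xx_j/d\tau|$. Therefore $T_2=|d\xx_j/d\tau|^2$ at vortex $j$,
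and between collisions
\begin{equation}
\sum_jT_2=-\frac1\pi\,\frac{dW}{d\tau}.
\label{diss}
\end{equation}

For almost all initial positions, every collision involves just one vortex and
one antivortex. This follows from a Liouville argument of the kind used for
Euler vortices~\cite{DP}. Let $s$ be the smallest separation. Let $\Delta$ be
the distance in configuration space to the set, of codimension four, on which
three vortices or two distinct pairs coincide. Then
$|d\ln\Delta/d\tau|\le C/(s\Delta)$, and this bound is locally integrable over
configurations. The flow preserves volume because $W$ is harmonic, and it stays
in a bounded region because $d\sum_j\xx_j^2/d\tau=-2N$. The time integral of
the bound is therefore finite for almost all initial positions, so $\Delta$
stays away from zero up to the first collision.

The colliding pair obeys $d(s^2)/d\tau=8q_iq_j+O(s^2)$. It must have opposite
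charges, and
\begin{equation}
|d\tau|=\tfrac14\,s\,|ds|\,[1+O(s^2)] .
\label{dtau}
\end{equation}
With $s$ as independent variable, the equations for the remaining coordinates
are smooth down to $s=0$. Null sets after the collision thus come from null
sets before it, and the argument can be repeated.

\subsubsection{The structure factor tail}

We integrate the spectrum of one such history between two times $\tau_1$ and
$\tau_2$ at which no collision occurs. Define
$f_\nu=2\pi\int_0^\infty f(x^2)\,x^{-\nu-1}dx$, so that a term
$4\pi^2k^{-\nu-2}$ in $I_2$ contributes $f_\nu\lambda^{-\nu}$ to $F$.

For $\lambda s\ge1$, rescale lengths so that $s=1$. The remainder in
(\ref{core}) is then bounded uniformly in the configuration. So are the $L^2$
norms of the second and higher derivatives of $m$ outside fixed discs around
the vortices. These quantities control the error in (\ref{I2}), and hence
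\begin{equation}
F=Nf_2\lambda^{-2}+f_4\lambda^{-4}\sum_jT_2
+O\!\left(\lambda^{-2}(\lambda s)^{-2-\delta}\right).
\label{far}
\end{equation}
In particular, an isolated pair has $F=\lambda^{-2}\Phi(\lambda s)$, where
$\Phi$ is bounded and $\Phi(x)=2f_2+8f_4x^{-2}+O(x^{-2-\delta})$ at large $x$.

Next let $\lambda s\le Z$, with $Z$ large but fixed. Near the close pair,
$m=g\,m_{\rm pair}$ with $g$ smooth, and we may take $g=1$ at its centre. The
difference $m-m_{\rm pair}$ is the smooth function $g-1$ plus
$(g-1)(m_{\rm pair}-1)$. The latter is $O(s)$, and has gradient $O(s/x)$ at
distances $x>2s$. Its norm after filtering is therefore
$O(\lambda^{-2}\sqrt{\ln\lambda})$, compared with $O(\lambda^{-1})$ for
$m_{\rm pair}$. Thus
\begin{equation}
F=\lambda^{-2}\left[(N-2)f_2+\Phi(\lambda s)+o(1)\right].
\label{near}
\end{equation}

We integrate (\ref{far}) using (\ref{diss}), and (\ref{near}) using
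(\ref{dtau}). Just before a collision, $W$ exceeds its value just afterwards by
$2\pi\ln s+o(1)$. The error in (\ref{far}) integrates to
$O(\lambda^{-4}Z^{-\delta})$. Letting $\lambda\to\infty$ and then $Z\to\infty$,
we find for a history with $N_a$ annihilations
\begin{equation}
\lambda^4\int_{\tau_1}^{\tau_2}\Big(F-\frac{Nf_2}{\lambda^2}\Big)d\tau
=\frac{f_4}{\pi}\left[W(\tau_1)-W(\tau_2)\right]
+N_a\left(2f_4\ln\lambda+c_f\right)+o(1),
\label{int}
\end{equation}
where
\begin{equation}
c_f=\lim_{Z\to\infty}\left[\frac14\int_0^Z\left(\Phi(x)-2f_2\right)x\,dx
-2f_4\ln Z\right].
\end{equation}

\subsubsection{The contribution of one annihilation}

To evaluate $c_f$ we weight the separation of an isolated pair with a gaussian.
Splitting the integral at $s=Z/\lambda$ as before gives
\begin{equation}
\int\frac{d^2s}{8\pi}\,e^{-s^2}\,\frac{\Phi(\lambda s)-2f_2}{\lambda^2}
=\lambda^{-4}\left[2f_4\left(\ln\lambda-\tfrac12\gamma_E\right)+c_f+o(1)\right],
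\label{gauss}
\end{equation}
where $\gamma_E$ is Euler's constant.

The same integral can be found in real space. For a pair of separation $\sv$,
let $G(\rr,\sv)=\int d^2x\,[1-\mm(\xx)\cdot\mm(\xx+\rr)]$. Treating $r$ and $s$
as complex numbers, the angle between the two spins is the argument of
$(z+r)(z+s)/[z(z+r+s)]$. Hence $G$ is symmetric in $\rr$ and $\sv$. Exchanging
them and using Parseval's theorem,
\begin{equation}
{\cal G}(r)\equiv\int d^2s\,e^{-s^2}G(\rr,\sv)
=\frac12\int_0^\infty p\,dp\,\big(1-e^{-p^2/4}\big)\,r^4I_{\rm pair}(pr),
\label{G}
\end{equation}
where $I_{\rm pair}$ is the spectrum of a pair of unit separation. We need only
its form at small argument.

With the vortices at $z=\pm\frac12$ the field is
$m=(|z|^2-\frac14+i\,{\rm Im}\,z)/|z^2-\frac14|$. For $z=xe^{i\varphi}$ and
large $x$,
\begin{equation}
\begin{gathered}
1-{\rm Re}\,m=\frac{1-\cos2\varphi}{4x^2}+O(x^{-4}),\\
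{\rm Im}\,m=\frac{\sin\varphi}{x}+\frac{\sin3\varphi-\sin\varphi}{8x^3}+O(x^{-5}).
\end{gathered}
\end{equation}
In elliptic coordinates $z=\frac12\cosh(\beta+i\vartheta)$ one has
$(1-{\rm Re}\,m)\,d^2x=\frac12\sin^2\vartheta\,d\beta\,d\vartheta$, so for
large $x_0$
\begin{equation}
\int_{x<x_0}(1-{\rm Re}\,m)\,d^2x=\frac\pi2\ln4x_0+o(1).
\label{disc}
\end{equation}
If $\varphi_p$ is the polar angle of $\pp$, the transforms of $1-{\rm Re}\,m$
and ${\rm Im}\,m$ are therefore
\begin{equation}
\begin{gathered}
\frac\pi2\ln\frac{8e^{-\gamma_E}}{p}+\frac\pi4\cos2\varphi_p+O(p),\\
-2\pi i\sin\varphi_p\left(\frac1p+\frac{p}{16}\ln p\right)
+p\,\chi(\varphi_p)+O(p^2),
\end{gathered}
\end{equation}
where the bounded function $\chi$ will not be needed. Adding the angular means
of their squared moduli gives
\begin{equation}
I_{\rm pair}(p)=\frac{2\pi^2}{p^2}
+\frac{\pi^2}{4}\ln^2\frac{8e^{-\gamma_E-1/2}}{p}+{\rm const}+o(1).
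\end{equation}

We insert this into (\ref{G}). The term $2\pi^2/p^2$, restricted to $p<1$,
contributes $-\pi^2r^2\ln r$ and a multiple of $r^2$, up to exponentially small
terms. The rest of $I_{\rm pair}$ is integrable with weight $p\,dp$, so the $1$
in the bracket of (\ref{G}) gives another multiple of $r^2$. What remains is an
average with the normalized weight $\frac12p\,e^{-p^2/4}$, under which $\ln p$
has mean $\ln2-\gamma_E/2$. Hence, with $r_0=4e^{-(1+\gamma_E)/2}$,
\begin{equation}
-{\cal G}(r)=\pi^2r^2\ln r+\frac{\pi^2}{4}r^4\ln^2\frac{r_0}{r}
+c_1r^2+c_2r^4+o(r^4).
\label{Gexp}
\end{equation}

The kernel of the filter decreases rapidly and all its moments vanish. It
therefore removes the polynomial terms in (\ref{Gexp}) and turns the remainder
into $o(\lambda^{-4})$. Differentiating (\ref{bochner}) with respect to
$\alpha$ gives the transforms
\begin{equation}
r^2\ln r\to\frac{8\pi}{k^4},\qquad
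r^4\ln^2\frac{r_0}{r}\to\frac{256\pi}{k^6}
\left(\ln\frac{kr_0}{2}+\gamma_E-\frac32\right).
\end{equation}
The first yields the Porod term that was subtracted in (\ref{gauss}). The
second shows that (\ref{gauss}) is the value of $F$ for the spectrum
$8\pi^2k^{-6}(\ln2k+\gamma_E/2-2)$. The term $2f_4\ln\lambda+c_f$ in
(\ref{int}) thus corresponds to $8\pi^2k^{-6}(\ln2k+\gamma_E-2)$. Since
$2N_a=N(\tau_1)-N(\tau_2)$, we conclude that for almost every history
\begin{equation}
\int_{\tau_1}^{\tau_2}I_2\,d\tau\simeq
\frac{4\pi^2}{k^4}\int_{\tau_1}^{\tau_2}N\,d\tau
-\frac{4\pi}{k^6}\Big[W+\pi N(\ln2k+\gamma_E-2)\Big]_{\tau_1}^{\tau_2}
+o(k^{-6}).
\label{history}
\end{equation}

The energy $\frac12\int|\nabla m|^2$ outside small discs of radius $x_0$ around
the vortices is $W-\pi N\ln x_0+o(1)$~\cite{BBH}. The coefficient of $k^{-6}$
is thus $4\pi$ times the energy lost outside discs of radius
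$e^{2-\gamma_E}/2k$.

This energy can be read off from $C_2$ itself. For $r\ll x_0$, each disc
contributes $\frac\pi2r^2\ln(4x_0/r)$ to
$\int d^2x\,[1-\mm(\xx)\cdot\mm(\xx+\rr)]$, by (\ref{disc}). The exterior
contributes $r^2/2$ times its energy, after averaging over the direction of
$\rr$. We define a length $\xi$ by writing the mean of $W$ per unit area as
$\pi\rho\ln(\xi/4)$. Then
\begin{equation}
C_2=1-\frac\pi2\,\rho\,r^2\ln\frac{\xi}{r}+o(r^2),
\label{xi}
\end{equation}
and the ensemble form of (\ref{history}) is
\begin{equation}
S_2(k,\tau)\simeq\frac{4\pi^2\rho}{k^4}
-\frac{4\pi^2}{k^6}\,\frac{\partial}{\partial\tau}
\left[\rho\left(\ln\frac{k\xi}{2}+\gamma_E-2\right)\right]+o(k^{-6}).
\label{xy}
\end{equation}
The corresponding singular term in $C_2$ is
$-(\pi r^4/64)\,\partial_\tau[\rho\ln^2(e^{-1/2}\xi/r)]$. Since $\rho$
decreases, the correction to $S_2$ is positive at large $k$.

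Rojas and Rutenberg~\cite{RR} find a persistent spin wave contribution in their
simulations, and our model omits this. A smooth additional phase changes
$\bb_j$ by a bounded amount, and hence changes $T_2$ by $O(1/s)$, which is
integrable by (\ref{dtau}). It can therefore alter the pure $k^{-6}$ term in
(\ref{xy}), but not the coefficient of $k^{-6}\ln k$.

\subsection{Dynamic scaling and the growth law}

Suppose that $\rho S_2$ depends only on $k^2/\rho$ in the 2d XY model. The
coefficient of $k^{-6}\ln k$ in (\ref{xy}) must then be proportional to
$\rho^2$, so $d\rho/d\tau\propto-\rho^2$. This gives
$\rho\propto1/\tau\propto\ln t/t$, the accepted growth law~\cite{growth}, from
the scaling of the equal-time structure factor alone. With
$\xi\propto\tau^{1/2}$, equation (\ref{xy}) becomes
\begin{equation}
\frac{k^4S_2}{4\pi^2\rho}\simeq1+\frac{\ln(k\xi/2)+\gamma_E-5/2}{k^2\tau}.
\end{equation}

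The same coefficient appears in $C_4$. Each vortex contributes
$2\pi a^2\Lambda$ to the integral of $1-\vphi^2$, and this weight concentrates
at the vortex as $\Lambda\to\infty$. At fixed $r/L$, therefore, $C_4$ becomes
the pair correlation function of the vortices, which has been studied in the
gaussian approximation~\cite{MW}. Its value at contact follows from a flux
argument like that of Bray~\cite{vel}. By (\ref{dtau}), each annihilating pair
spends a time $r^2/8$ at separations below $r$, and so
\begin{equation}
C_4(r\to0)=-\frac{1}{8\pi\rho^2}\,\frac{d\rho}{d\tau}.
\end{equation}
The $k^{-6}\ln k$ term of $S_2$ thus has amplitude $32\pi^3\rho^2C_4(r\to0)$, a
relation between equal-time quantities only. The non-scaling term found
in~\cite{BB} comes from a single vortex and is of order $1/(\rho r^2\Lambda)$.
It vanishes at fixed $r/L$, in line with the remark in~\cite{RR} that such
terms are subdominant.

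\subsection{Comparison with the gaussian theory and with simulations}

The theory of Bray, Puri and Toyoki (BPT)~\cite{BPT} gives
$C_2\propto\gamma\,{}_2F_1(\frac12,\frac12;\frac n2+1;\gamma^2)$, with
$\gamma=\exp(-r^2/8L^2)$. By the connection formula for the hypergeometric
function, the singular part is proportional to
\begin{equation}
\gamma\,(1-\gamma^2)^{n/2}\,
{}_2F_1\!\left(\tfrac{n+1}2,\tfrac{n+1}2;\tfrac n2+1;1-\gamma^2\right)
\propto r^n\left[1+\frac{n^2-2}{n+2}\,\frac{r^2}{16L^2}+\dots\right],
\end{equation}
multiplied by $\ln r$ for even $n$. Comparing with (\ref{real}),
\begin{equation}
\langle T_2\rangle_{\rm BPT}=\frac{(d+n)(2-n^2)}{16L^2}.
\end{equation}
This is negative for every $n\ge2$, however $L$ is fitted. There is no conflict
with (\ref{T2}), because the zeros of a gaussian vector field have anisotropic
cores and do not satisfy (\ref{core}).

Blundell and Bray~\cite{BB} report an approach from above for $(d,n)=(2,2)$,
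$(3,2)$ and $(3,3)$. This is the sign that we obtain in all three cases. We
have not made a quantitative comparison. For $n=2$ such a comparison would have
to allow for finite-core corrections, which are expected to decay only
logarithmically.

\section{Conclusions}

We have carried the exact short-distance theory of the $O(n)$ model one order
beyond its leading singularities. Equation (\ref{T2}) extends the Kirste-Porod
correction to defects of any codimension, and (\ref{T4}) does the same for the
square of the field when $n\ge3$. The sign of (\ref{T2}) accounts for the
approach to Porod's law from above and shows a qualitative failure of the BPT
function. For nonconserved dynamics we obtain the bound (\ref{bound}) for
strings, the velocity formulae (\ref{mono}) for monopoles, and the closed
relation (\ref{xy}) for vortices.

The results for a single configuration rest on the core expansion (\ref{core}),
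and those for a single vortex history rest on the point vortex equations. Their
ensemble forms use the customary exchange of limits. We have not proved the
scaling hypothesis, nor calculated the logarithm that annihilating monopoles
should add to the average of (\ref{mono}).

\end{document}
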